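\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the $Z$-algebra Equivalence\\[2mm]
for the Elliptic Algebra $U_{q,p}(\gh)$}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Farghly, Konno and Oshima that, at
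every non-zero level, the modules of the elliptic algebra $U_{q,p}(\gh)$ with
degrees bounded above form a category equivalent to the corresponding category
for the dynamical quantum $Z$-algebra. One normal ordering formula transfers the
quadratic, mixed and Serre relations, in both directions at once. A level-1
example shows that one factor in the printed Serre relation of the $Z$-algebra
has to be inverted.
\end{abstract}

\section{Introduction}

The elliptic algebra $U_{q,p}(\gh)$ \cite{Konno,JKOS} is generated by currents
and bosons whose relations deform those of a quantum affine algebra by infinite
products in a nome $p$. At a non-zero level $k$ the bosons form a Heisenberg
algebra, and one may ask what remains of a module once its Fock space is
removed.

For affine Lie algebras Lepowsky and Wilson \cite{LW} showed that what remains
is a module over a $Z$-algebra, and that it determines the original module.
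Quantum $Z$-algebras were studied by Bougourzi and Vinet \cite{BV} and by Jing
\cite{Jing}. Farghly, Konno and Oshima introduced the dynamical version $\cZ_k$.
Their main theorem \cite[Theorem 3.11]{FKO} is an equivalence between a category
$\fC_k$ of $U_{q,p}(\gh)$-modules and a category $\fD_k$ of $\cZ_k$-modules. It
reduces irreducibility in the first category to irreducibility in the second.
Konno and Oshima \cite{KO} have since obtained toroidal analogues.

The proof in \cite{FKO} starts from twelve exchange relations among exponentials
of the bosons and the currents. Each relation of $\cZ_k$ is derived from these
separately, the Serre relation by reordering vertex operators along every
permutation. The reverse functor calls for a second calculation of the same
kind, and the last step is referred to \cite{LW}.

The aim of this note is to do without these calculations. We first observe that
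the two algebras have \emph{the same} current relations, once a scalar factor
for each pair of currents is absorbed into the product. We then split off the
Fock space before looking at any of these relations, so that no exponential has
to be moved past a current. Wick's formula now says that each relation of
$U_{q,p}(\gh)$ is the corresponding relation of $\cZ_k$ tensored with a single
operator whose vacuum expectation value is $1$. The two relations are therefore
equivalent. The coefficients of the Serre relation never enter the argument.

The tools are classical. The functors and the use of the algebraic
Stone--von Neumann theorem are those of \cite{LW,FKO}, and products corrected by
pairwise factors go back to the generalized commutators of \cite{LW}. Extracting
a symmetric normal ordered product is the usual way to verify relations in
level-1 vertex representations \cite{FJ}. The elliptic relations are written
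through a single structure function in \cite[Sec.2.2]{KO}. Our contribution is
the arrangement that reduces the theorem to one formula. The proof uses no
result from these papers.

In section 2 we state the relations of both algebras in their common form and
point out two corrections to the Serre relations printed in \cite{FKO}. Section
3 contains the whole proof and ends with the equivalence, Theorem \ref{main}. In
section 4 we check on an example that the correction to $\cZ_k$ is unavoidable.

\section{Elliptic Algebra $U_{q,p}(\gh)$ and Its $Z$-Algebra}

\subsection{Notation}

Let $\gh$ be any untwisted affine Lie algebra. Let $(a_{ij})_{i,j\in I}$,
$I=\{1,\dots,l\}$, be the Cartan matrix of its finite part, with simple roots
$\al_j\in\bar{\mathfrak h}^*$ and symmetrization $b_{ij}=d_ia_{ij}$. We fix
$k\in\C^\times$ and put $q=e^\hbar$, $q_i=q^{d_i}$, $p^*=pq^{-2k}$,
\[
[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad
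\delta(z)=\sum_{m\in\Z}z^m,\qquad
\kappa_n=\kappa_{-n}=\frac{1-p^n}{1-p^{*n}}\,q^{-kn}\quad(n>0).
\]
The expression for $\kappa_n$ is indeed invariant under $n\mapsto-n$.

All modules, maps and tensor products are over a ring of scalars $R$. This may
be $\C[[\hbar,p]]$ or any commutative algebra over it, such as its field of
fractions. The elements
\begin{equation}\label{units}
[d_i],\quad [kn],\quad \det([b_{ij}n])_{i,j\in I},\quad 1-p^n,\quad 1-p^{*n}
\qquad(n>0)
\end{equation}
are units, since their constant terms are $d_i,\ kn,\ n^l\det(b_{ij}),\ 1,\ 1$.
One may equally take $R=\C$, with any numerical $\hbar,p$ for which $q^2\ne1$
and the numbers \eqref{units} are non-zero.

\subsection{Dynamical spaces and currents}

By a \emph{graded space} we mean an $R$-module
$M=\bigoplus_{\omega\in\C}M_\omega$ such that, for each $\omega$, we have
$M_{\omega+n}=0$ for all large integers $n$. The operator $d$ acts on $M_\omega$
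by $\omega$. A \emph{current} on $M$ is a series $X(z)=\sum_{m\in\Z}X_mz^{-m}$
in which $X_m$ is an operator of degree $m$.

Let $\K$ be the field of meromorphic functions $g(P+h,P)$ of the two dynamical
variables $P+h$ and $P$, each ranging over $\bar{\mathfrak h}^*$. Suppose that
$M$ has an action of $\K$ and a weight decomposition
$M=\bigoplus_{\lambda,\mu}M_{\lambda,\mu}$ with projections
${\rm pr}_{\lambda,\mu}$. An operator $T$ has \emph{bidegree} $(\beta,\beta')$
if
\begin{equation}\label{bideg}
g(P+h,P)\,T=T\,g(P+h+\beta,P+\beta'),\qquad
{\rm pr}_{\lambda+\beta,\mu+\beta'}\,T=T\,{\rm pr}_{\lambda,\mu}
\end{equation}
for all $g,\lambda,\mu$. A \emph{dynamical space} is a graded space with such an
action and decomposition, and with invertible operators $K_j^\pm$ $(j\in I)$ of
bidegree $(-\al_j,-\al_j)$. We call $g$, ${\rm pr}_{\lambda,\mu}$, $K_j^\pm$ its
\emph{dynamical operators}, and require them to have degree $0$.

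Let $X_j^\pm(z)$ $(j\in I)$ be currents and let
$\chi=(\chi_{ij}^{\ep\ep'}(t))$, where $i,j\in I$ and $\ep,\ep'\in\{+,-\}$, be a
family of power series. We set
\begin{equation}\label{brace}
\{X_{i_1}^{\ep_1}(z_1)\cdots X_{i_N}^{\ep_N}(z_N)\}_\chi
=\Bigl(\prod_{r<s}\chi_{i_ri_s}^{\ep_r\ep_s}(z_s/z_r)\Bigr)
X_{i_1}^{\ep_1}(z_1)\cdots X_{i_N}^{\ep_N}(z_N).
\end{equation}
This is well defined, because the product of currents maps $M$ into
$M((z_1))\cdots((z_N))$ and the scalar factor lies in $R((z_1))\cdots((z_N))$.

\begin{dfn}\label{rel}
Currents $X_j^\pm(z)$, $Y_j^\pm(z)$ on a dynamical space satisfy the relations
$\mathcal R(X,Y,\chi)$ if $X_j^+(z)$ has bidegree $(0,-\al_j)$, $X_j^-(z)$ has
bidegree $(-\al_j,0)$, and
\begin{align}
&K_i^\pm X_j^+(z)=q^{\mp b_{ij}}X_j^+(z)K_i^\pm,\qquad
K_i^\pm X_j^-(z)=q^{\pm b_{ij}}X_j^-(z)K_i^\pm,\label{R0}\\[1mm]
&(z-q^{\pm b_{ij}}w)\{X_i^\pm(z)X_j^\pm(w)\}_\chi
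+(w-q^{\pm b_{ij}}z)\{X_j^\pm(w)X_i^\pm(z)\}_\chi=0,\label{R1}\\[1mm]
&(q_i-q_i^{-1})\bigl(\{X_i^+(z)X_j^-(w)\}_\chi-\{X_j^-(w)X_i^+(z)\}_\chi\bigr)
\notag\\
&\qquad\qquad=\delta_{ij}\bigl(\delta(q^{-k}z/w)Y_i^-(w)
-\delta(q^{k}z/w)Y_i^+(w)\bigr),\label{R2}\\
&\sum_{\sigma\in S_a}\sum_{s=0}^a(-1)^s
\begin{bmatrix}a\\ s\end{bmatrix}_{q_i}
\bigl\{X_i^\pm(z_{\sigma(1)})\cdots X_i^\pm(z_{\sigma(s)})\,X_j^\pm(w)\notag\\
&\qquad\qquad\times X_i^\pm(z_{\sigma(s+1)})\cdots
X_i^\pm(z_{\sigma(a)})\bigr\}_\chi=0\qquad(i\ne j,\ a=1-a_{ij}).\label{R3}
\end{align}
\end{dfn}

\subsection{The categories $\fC_k$ and $\fD_k$}\label{cats}

Two families $\phi$ and $\zeta$ will play the part of $\chi$. With $b=b_{ij}$,
we put $\phi_{ij}^{\pm\mp}=1$ and
\begin{align*}
\phi_{ij}^{++}(t)&=\exp\Bigl(-\sum_{n>0}\frac{[bn]}{n}
\frac{(q-q^{-1})p^{*n}}{1-p^{*n}}t^n\Bigr)
=\frac{(p^*q^{b}t;p^*)_\infty}{(p^*q^{-b}t;p^*)_\infty},\\
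\phi_{ij}^{--}(t)&=\exp\Bigl(\sum_{n>0}\frac{[bn]}{n}
\frac{(q-q^{-1})p^{n}}{1-p^{n}}t^n\Bigr)
=\frac{(pq^{-b}t;p)_\infty}{(pq^{b}t;p)_\infty},\\
\zeta_{ij}^{\pm\pm}(t)&=\exp\Bigl(-\sum_{n>0}\frac{[bn]}{n[kn]}q^{\mp kn}t^n\Bigr)
=\frac{(q^{-b+k\mp k}t;q^{2k})_\infty}{(q^{b+k\mp k}t;q^{2k})_\infty},\\
\zeta_{ij}^{\pm\mp}(t)&=\exp\Bigl(\sum_{n>0}\frac{[bn]}{n[kn]}t^n\Bigr)
=\frac{(q^{b+k}t;q^{2k})_\infty}{(q^{-b+k}t;q^{2k})_\infty}.
\end{align*}
The exponentials are the definitions. The product forms serve only for
comparison with \cite{FKO}, and come from
$\log(t;s)_\infty=-\sum_{n>0}t^n/(n(1-s^n))$.

The theorem concerns modules only, so we describe the two algebras through their
action.

\begin{dfn}\label{defC}
An object of $\fC_k$, the category of level-$k$ $U_{q,p}(\gh)$-modules, is a
dynamical space $\cV$ with currents $x_j^+(z)=e_j(z)$, $x_j^-(z)=f_j(z)$ and
bosons $\al_{j,m}$ $(j\in I,\ m\in\Z_{\ne0})$. The boson $\al_{j,m}$ has degree
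$m$ and commutes with the dynamical operators. We require
\begin{gather}
[\al_{i,m},\al_{j,n}]=\delta_{m+n,0}\frac{[b_{ij}m][km]}{m}\kappa_m,\label{aa}\\
[\al_{i,m},x_j^+(z)]=\frac{[b_{ij}m]}{m}\kappa_mz^mx_j^+(z),\qquad
[\al_{i,m},x_j^-(z)]=-\frac{[b_{ij}m]}{m}z^mx_j^-(z),\label{ax}
\end{gather}
and the relations $\mathcal R(x,\Psi,\phi)$, where
\begin{align*}
\Psi_j^+(z)&=K_j^+\exp\Bigl(-(q-q^{-1})\sum_{n>0}\frac{\al_{j,-n}}{1-p^n}z^n\Bigr)
\exp\Bigl((q-q^{-1})\sum_{n>0}\frac{p^n\al_{j,n}}{1-p^n}z^{-n}\Bigr),\\
\Psi_j^-(z)&=K_j^-\exp\Bigl(-(q-q^{-1})\sum_{n>0}\frac{p^n\al_{j,-n}}{1-p^n}z^n\Bigr)
\exp\Bigl((q-q^{-1})\sum_{n>0}\frac{\al_{j,n}}{1-p^n}z^{-n}\Bigr).
\end{align*}
\end{dfn}

\begin{dfn}\label{defD}
An object of $\fD_k$, the category of $\cZ_k$-modules, is a dynamical space
$\cW$ with currents $\cZ_j^\pm(z)$ satisfying $\mathcal R(\cZ,K,\zeta)$. Here
$K_j^\pm$ is regarded as a constant current.
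\end{dfn}

In both categories the morphisms are the linear maps commuting with $d$ and with
all the given operators.

In the notation of \cite{FKO}, $\al_{j,m}=[d_j]\al^\vee_{j,m}$ and
$\Psi_j^\pm(z)=\psi_j^\pm(q^{\mp k/2}z)$. Inserting the product forms into
Definition \ref{rel} gives the relations listed in Definition 2.1 and Theorem
3.3 of that paper. In \eqref{R1} the linear factor is absorbed into the infinite
product, as in
\[
(1-q^{\pm b}t)\,\zeta_{ij}^{\pm\pm}(t)
=\frac{(q^{-b}t;q^{2k})_\infty}{(q^{b+2k}t;q^{2k})_\infty}.
\]
That $K_j^\pm$ commutes with $d$ and the bosons is used there tacitly. The only
discrepancies in the relations are the following two. Both concern the factor
attached to a pair of currents with the same index $i$ in the Serre relations.

\medskip\noindent
{\it Remark.}
(i) For $\cZ_k$ this factor is printed in \cite[Theorem 3.3]{FKO} as
\[
(q^{2+k\mp k}t;q^{2k})_\infty\big/(q^{-2+k\mp k}t;q^{2k})_\infty .
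\]
When $b_{ii}=2$ this is the reciprocal of $\zeta_{ii}^{\pm\pm}(t)$. Section
\ref{example} shows that the printed relation is false.

(ii) For both algebras the factor is printed with $q^{\pm2}$ where we have
$q^{\pm b_{ii}}$. This matters only when $d_i\ne1$. We follow the later
convention of \cite[Sec.2.2]{KO}. The remark after Theorem \ref{main} also
covers $U_{q,p}(\gh)$ exactly as printed.

\section{The Equivalence of the Categories}

\subsection{The Heisenberg algebra}

Let $\F=R[\al_{i,-n}\mid i\in I,\ n>0]$ be the Fock module of \eqref{aa}, in
which $1$ has degree $0$ and $\al_{i,n}1=0$ for $n>0$. If $\cW$ is a graded
space, so is $\F\otimes\cW$. The monomials $u$ form a basis of $\F$. An operator
$T$ on $\F\otimes\cW$ is therefore determined by its \emph{entries}
$T_{u',u}\in{\rm End}\,\cW$, defined by
$T(u\otimes v)=\sum_{u'}u'\otimes T_{u',u}v$. Operators on $\F$ have scalar
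entries.

We begin with the algebraic Stone--von Neumann theorem (cf.\ \cite{LW},
\cite[Sec.1.7]{FLM}) and include a standard proof.

\begin{prop}\label{SvN}
{\rm (i)} Let $\cV$ be a graded space with operators $\al_{i,m}$ of degree $m$
satisfying \eqref{aa}, and let
$\Omega_\cV=\{v\in\cV\mid\al_{i,n}v=0\ (i\in I,\ n>0)\}$. Then multiplication
$\F\otimes\Omega_\cV\to\cV$ is an isomorphism.

{\rm (ii)} We have $\Omega_{\F\otimes\cW}=1\otimes\cW$. Every map
$\F\otimes\cW\to\F\otimes\cW'$ commuting with the bosons has the form
$1\otimes T$.
\end{prop}

\begin{proof}
List the $\al_{i,-n}$ as $y_1,y_2,\dots$. By \eqref{units}, an invertible linear
change of the $\al_{i,n}$, for each $n>0$, gives commuting operators
$\partial_1,\partial_2,\dots$ with $[\partial_r,y_s]=\delta_{rs}$. By the
grading, each vector is killed by all but finitely many monomials
$\partial^\nu$. Put
\[
\Pi=\sum_\nu\frac{(-y)^\nu\partial^\nu}{\nu!},\qquad
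\theta(v)=\sum_\nu\frac{y^\nu}{\nu!}\otimes\Pi\,\partial^\nu v .
\]
The sum for $\partial_r\Pi$ telescopes to $0$, so $\theta$ maps $\cV$ to
$\F\otimes\Omega_\cV$. The binomial theorem gives
$\sum_\nu y^\nu\Pi\,\partial^\nu/\nu!=\sum_\nu(y-y)^\nu\partial^\nu/\nu!=1$.
For $v\in\Omega_\cV$, the operator $\partial_r$ acts on $u(y)v$ by
differentiating the polynomial $u$. Taylor's formula then gives
$\Pi\,u(y)v=u(0)v$ and $\theta(u(y)v)=u\otimes v$. Thus $\theta$ is inverse to
multiplication.

For (ii), a polynomial with coefficients in $\cW$ whose derivatives all vanish
is constant. A map commuting with the bosons therefore sends $1\otimes\cW$ into
$1\otimes\cW'$, and it is determined by this restriction.
\end{proof}

\subsection{The vertex operators}

Set $\gamma_m^+=-1$ and $\gamma_m^-=\kappa_m^{-1}$, and define currents on $\F$
by
\begin{equation}\label{Gamma}
\Gamma_j^\pm(z)=\no{\exp\Bigl(\sum_{m\ne0}\gamma_m^\pm
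\frac{\al_{j,m}}{[km]}z^{-m}\Bigr)}.
\end{equation}
The colons put the modes with $m<0$ on the left. By \eqref{aa}, these currents
satisfy \eqref{ax}.

\begin{prop}\label{factor}
Let $\cW$ be a graded space. The formula
\begin{equation}\label{xZ}
x_j^\pm(z)=\Gamma_j^\pm(z)\otimes\cZ_j^\pm(z)
\end{equation}
is a bijection between arbitrary currents $\cZ_j^\pm(z)$ on $\cW$ and currents
$x_j^\pm(z)$ on $\F\otimes\cW$ satisfying \eqref{ax}.
\end{prop}

\begin{proof}
The right side of \eqref{xZ} satisfies \eqref{ax}, and its $(1,1)$ entry is
$\cZ_j^\pm(z)$. It remains to show surjectivity. Write
$\Gamma_j^\pm(z)=A(z)B(z)$, where $A$ is the exponential of the negative modes
and $B$ that of the positive modes. Given $x_j^\pm(z)$, consider
\begin{equation}\label{Zop}
A(z)^{-1}x_j^\pm(z)B(z)^{-1}.
\end{equation}
This is a well defined current, because $B(z)^{-1}v$ is a polynomial in $z^{-1}$
for every $v$ and $A(z)^{-1}$ is a power series in $z$. A boson $\al_{i,m}$
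commutes with one of the two outer factors, and its commutator with the other
cancels \eqref{ax}. By Proposition \ref{SvN}(ii), \eqref{Zop} has the form
$1\otimes\cZ_j^\pm(z)$, which gives \eqref{xZ}.
\end{proof}

The operators \eqref{Zop} are the dynamical quantum $Z$ operators of \cite{FKO}.
The next proposition is the only place where the explicit forms of $\phi$,
$\zeta$ and $\Psi$ are used.

\begin{prop}\label{wick}
Let $x_j^\pm$ and $\cZ_j^\pm$ be related by \eqref{xZ}, and let $K_i^\pm$ act on
the factor $\cW$. Then, for all indices and signs,
\begin{gather}
\{x_{i_1}^{\ep_1}(z_1)\cdots x_{i_N}^{\ep_N}(z_N)\}_\phi
=\no{\Gamma_{i_1}^{\ep_1}(z_1)\cdots\Gamma_{i_N}^{\ep_N}(z_N)}\otimes
\{\cZ_{i_1}^{\ep_1}(z_1)\cdots\cZ_{i_N}^{\ep_N}(z_N)\}_\zeta,\label{key}\\
\Psi_i^\pm(w)=\no{\Gamma_i^+(q^{\mp k}w)\Gamma_i^-(w)}\otimes K_i^\pm.\label{psi}
\end{gather}
\end{prop}

\begin{proof}
From $p=p^*q^{2k}$ we get, for $n>0$,
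\begin{equation}\label{scalar}
\begin{gathered}
\frac{\kappa_n-q^{-kn}}{[kn]}=-\frac{(q-q^{-1})p^{*n}}{1-p^{*n}},\\
\frac{\kappa_n^{-1}-q^{kn}}{[kn]}=\frac{(q-q^{-1})p^{n}}{1-p^{n}},\qquad
\frac{\kappa_n^{-1}-q^{-kn}}{[kn]}=\frac{q-q^{-1}}{1-p^{n}}.
\end{gathered}
\end{equation}
The rule $e^Xe^Y=e^{[X,Y]}e^Ye^X$ for central $[X,Y]$ gives Wick's formula
\begin{gather*}
\Gamma_{i_1}^{\ep_1}(z_1)\cdots\Gamma_{i_N}^{\ep_N}(z_N)
=\Bigl(\prod_{r<s}G_{i_ri_s}^{\ep_r\ep_s}(z_s/z_r)\Bigr)
\no{\Gamma_{i_1}^{\ep_1}(z_1)\cdots\Gamma_{i_N}^{\ep_N}(z_N)},\\
G_{ij}^{\ep\ep'}(t)=\exp\Bigl(-\sum_{n>0}\frac{[b_{ij}n]}{n[kn]}\,
\gamma_n^\ep\gamma_n^{\ep'}\kappa_n\,t^n\Bigr).
\end{gather*}
For the signs $++$, for $--$, and for mixed signs, the product
$\gamma_n^\ep\gamma_n^{\ep'}\kappa_n$ equals $\kappa_n$, $\kappa_n^{-1}$ and
$-1$ respectively. The series $\zeta_{ij}^{\ep\ep'}$ is the same exponential
with $q^{-kn}$, $q^{kn}$ and $-1$ in their place. Hence the first two identities
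in \eqref{scalar} say that
$\phi_{ij}^{\ep\ep'}G_{ij}^{\ep\ep'}=\zeta_{ij}^{\ep\ep'}$. This proves
\eqref{key}; on any given vector the whole calculation takes place in
$(\F\otimes\cW)((z_1))\cdots((z_N))$.

In the exponent of $\no{\Gamma_i^+(q^{\mp k}w)\Gamma_i^-(w)}$ the coefficient of
$\al_{i,m}w^{-m}$ is $(\kappa_m^{-1}-q^{\pm km})/[km]$. For $m=n$ and $m=-n$,
the last two identities in \eqref{scalar} show that it is the coefficient
occurring in $\Psi_i^\pm(w)$. This proves \eqref{psi}.
\end{proof}

\subsection{The functors $\Omega$ and $\Lambda$}

For $\cW\in\fD_k$, let $\Lambda(\cW)=\F\otimes\cW$. The bosons act on the first
factor, the dynamical operators on the second, and the currents by \eqref{xZ}.
For $\cV\in\fC_k$, let $\Omega(\cV)=\Omega_\cV$, with the restrictions of the
dynamical operators and of the currents \eqref{Zop}. On morphisms,
$\Lambda(T)=1\otimes T$ and $\Omega$ is restriction. These are the constructions
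of \cite[Secs.3.3, 3.4]{FKO}.

\begin{thm}\label{main}
For every $k\in\C^\times$, the functors $\Omega:\fC_k\to\fD_k$ and
$\Lambda:\fD_k\to\fC_k$ are well defined and are mutually quasi-inverse
equivalences. For $\cW\in\fD_k$, the submodules of $\F\otimes\cW$ are exactly
the spaces $\F\otimes\cW'$ with $\cW'$ a submodule of $\cW$. In particular,
$\F\otimes\cW$ is irreducible over $U_{q,p}(\gh)$ exactly when $\cW$ is
irreducible over $\cZ_k$.
\end{thm}

\begin{proof}
Leave aside the relations $\mathcal R$ for the moment. By Propositions \ref{SvN}
and \ref{factor}, the remaining data of Definition \ref{defC} amount to a space
$\cV=\F\otimes\cW$, where $\cW=\Omega_\cV$ is an arbitrary dynamical space with
arbitrary currents $\cZ_j^\pm(z)$. We must show that $\mathcal R(x,\Psi,\phi)$
holds on $\cV$ if and only if $\mathcal R(\cZ,K,\zeta)$ holds on $\cW$.

Take any relation in Definition \ref{rel} and move all its terms to one side, so
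that it reads $S^\cV=0$ on $\cV$ and $S^\cW=0$ on $\cW$. All products of the
$X$'s in it consist of the same currents
$X_{i_1}^{\ep_1}(z_1),\dots,X_{i_N}^{\ep_N}(z_N)$ in various orders. The
operator
\[
\cN=\no{\Gamma_{i_1}^{\ep_1}(z_1)\cdots\Gamma_{i_N}^{\ep_N}(z_N)}
\]
does not depend on the order. Each entry $\cN_{u',u}$ is a Laurent polynomial,
since by degree only finitely many terms of the two exponentials contribute to
it. So it can multiply any formal series. We claim that
\begin{equation}\label{transfer}
(S^\cV)_{u',u}=\cN_{u',u}\,S^\cW\qquad\text{for all monomials }u,u'.
\end{equation}
For \eqref{R0} and the bidegree conditions \eqref{bideg} this follows from
\eqref{xZ}, because the dynamical operators act on $\cW$ alone. For \eqref{R1},
\eqref{R3} and the left side of \eqref{R2} it follows term by term from
\eqref{key}. For the right side of \eqref{R2} it follows from \eqref{psi} and
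\[
\delta(q^{\pm k}z/w)\,\cN_{u',u}(q^{\mp k}w,w)
=\delta(q^{\pm k}z/w)\,\cN_{u',u}(z,w).
\]
Since $\cN_{1,1}=1$, \eqref{transfer} shows that $S^\cV=0$ if and only if
$S^\cW=0$.

By Proposition \ref{SvN}(ii), a map commuting with the bosons has the form
$1\otimes T$. Taking entries again, we see that it is a morphism in $\fC_k$ if
and only if $T$ is a morphism in $\fD_k$. Thus both functors are well defined,
and Proposition \ref{SvN} supplies natural isomorphisms
$\Lambda\Omega\cong{\rm id}$ and $\Omega\Lambda\cong{\rm id}$.

Finally, a submodule of $\F\otimes\cW$ is stable under $d$, hence graded, and
stable under the bosons. By Proposition \ref{SvN} it equals $\F\otimes\cW'$ for
a graded subspace $\cW'\subset\cW$. Such a space is stable under an operator if
and only if $\cW'$ is stable under all entries of that operator. Hence it is a
submodule if and only if $\cW'$ is.
\end{proof}

\noindent
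{\it Remark.}
(i) Suppose the Serre relations of $U_{q,p}(\gh)$ are taken as printed in
\cite{FKO}, with $q^{\pm2}$ even when $d_i\ne1$. This multiplies
$\phi_{ii}^{\pm\pm}$ in \eqref{R3} by a power series $\rho_i^\pm$. Multiply both
sides of \eqref{key} by the same factors. The proof then gives the theorem for
that algebra, with $\rho_i^\pm\zeta_{ii}^{\pm\pm}$ in the Serre relation of
$\cZ_k$. This factor depends on $p$ when $d_i\neq1$, which is why we use
$q^{\pm b_{ii}}$.

(ii) A further identity among the dynamical operators holds on $\F\otimes\cW$ if
and only if it holds on $\cW$. Examples are the commutativity of the $K_i^\pm$,
and the requirement in \cite{FKO} that $q^{P+h}$ and $q^P$ act by prescribed
scalars on the weight spaces. Likewise, each homogeneous component of
$\F\otimes\cW$ is a finite direct sum of homogeneous components of $\cW$, so
their $p$-adic completeness passes in both directions. The equivalence is
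therefore unaffected if such conditions are imposed on both categories.

\section{A Level-1 Example}\label{example}

We now justify the first correction in Sec.\ref{cats}. Take $\gh=A_2^{(1)}$ and
$k=1$. In the basic representation given in \cite[Sec.4.2.1]{FKO}, which is
built on \cite{FJ}, one has
\[
\cZ_j^+(z)=e^{\al_j}z^{h_j+1}\otimes e^{-Q_{\al_j}},\qquad
e^{\al_1}e^{\al_2}=-e^{\al_2}e^{\al_1},\qquad
z^{h_i}e^{\al_j}=z^{a_{ij}}e^{\al_j}z^{h_i}.
\]
The $e^{-Q_{\al_j}}$ are commuting invertible operators, and the $h_j$ kill the
highest weight vector.

Put $\xi(t)=\zeta_{12}^{++}(t)=(1-q^{-1}t)^{-1}$. Consider \eqref{R3} for
$\cZ^+$ with $(i,j)=(1,2)$, with an unknown series $\eta(t)=1+\eta_1t+\cdots$ in
place of $\zeta_{11}^{++}(t)$. Apply its left side to the highest weight vector.
The result is a fixed non-zero vector, times $z_1z_2w$, times the symmetrization
in $z_1,z_2$ of
\[
\eta\Bigl(\frac{z_2}{z_1}\Bigr)\left(
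\frac{z_1^2}{w^2}\,\xi\Bigl(\frac{z_1}{w}\Bigr)\xi\Bigl(\frac{z_2}{w}\Bigr)
+[2]\frac{z_1}{w}\,\xi\Bigl(\frac{w}{z_1}\Bigr)\xi\Bigl(\frac{z_2}{w}\Bigr)
+\frac{z_1}{z_2}\,\xi\Bigl(\frac{w}{z_1}\Bigr)\xi\Bigl(\frac{w}{z_2}\Bigr)\right).
\]
After multiplication by $\eta$, the three summands have constant terms $0$,
$q^{-1}[2]$ and $\eta_1$. The Serre relation therefore forces
$\eta_1=-q^{-1}[2]$. This holds for $\zeta_{11}^{++}(t)=(1-t)(1-q^{-2}t)$ and
fails for its reciprocal. With the printed factor, $\Omega$ would not send this
module into $\fD_1$.

\end{document}
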